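\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Db}{\mathsf D^{\mathsf b}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Cok}{\mathsf{Cok}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\gld}{\mathsf{gl.dim}}
\DeclareMathOperator{\sgld}{\mathsf{s.gl.dim}}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\title[The largest finite strong global dimension]{The largest strong global dimension of a piecewise hereditary algebra}
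\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Happel and Zacharia proved that a finite dimensional algebra has finite strong global dimension precisely when it is piecewise hereditary, and they bounded this dimension in terms of the number $n$ of simple modules.

We determine the optimal bound: for every $n\ge 3$ the largest finite value is exactly $n$. We also measure how far a bound on the ordinary global dimension lowers this value. For algebras of global dimension at most $g\ge2$, the maximum is either $n+1-\lceil (n-1)/g\rceil$ or one more than this.
\end{abstract}

\maketitle

\section{Introduction}

The global dimension of an algebra is the supremum of the lengths of minimal projective resolutions. Ringel proposed to allow all indecomposable bounded complexes of projectives in this definition (see \cite{Skowronski}). The resulting number is the \textbf{strong global dimension} $\sgld\Lambda$. It is finite if $\Lambda$ is \textbf{piecewise hereditary}, meaning that $\Db(\Lambda)$ is triangle equivalent to $\Db(\mathcal H)$ for a hereditary abelian category $\mathcal H$. The converse was proved by Kerner, Skowro\'nski, Yamagata and Zacharia \cite{KSYZ} for algebras with radical square zero, and by Happel and Zacharia \cite{HZ08} in general.

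Happel and Zacharia also showed that a piecewise hereditary algebra with $n$ simple modules has strong global dimension at most $n+1$. On the other hand, the linearly oriented quiver $\mathbb A_n$ with radical square zero gives the value $n-1$. This leaves the following question.
\begin{center}
\emph{How large can the strong global dimension of a piecewise hereditary algebra\\ with $n$ simple modules be? In particular, can it exceed $n-1$?}
\end{center}

Further estimates appear in \cite{HZ10}, and Alvares, Le Meur and Marcos \cite{ALM} express the strong global dimension through the number of shifts of a suitably chosen $\mathcal H$ over which $\Lambda$ is spread. It is also known from these papers that the strong global dimension can be much larger than the global dimension. To our knowledge, however, no algebra with $n-1<\sgld\Lambda<\infty$ has been recorded. Nor has it been determined how fast the strong global dimension can grow with $n$ when the global dimension is fixed.

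\bigskip
It turns out that $n-1$ is exceeded as soon as there are three vertices. The first example (see Example~\ref{ex:three}) is an algebra of dimension $24$, given by the quiver
\begin{equation}\label{eq:intro}
\begin{tikzcd}[column sep=6em]
\bullet \ar[r,"\text{$3$ arrows}"] & \bullet \ar[r,"\text{$5$ arrows}"] & \bullet
\end{tikzcd}\tag{$\ast$}
\end{equation}
and two quadratic relations. Its strong global dimension is $3$.

\subsection*{Summary of results}
The answer to the question is Corollary~\ref{cor:main}: for every $n\ge3$, the maximum of $\sgld\Lambda$ over the piecewise hereditary algebras with $n$ simple modules is exactly $n$. The inequality $\sgld\Lambda\le n$ is elementary, and we claim no novelty for it. What is new is that it is an equality for some algebra of each rank $n\ge3$.

Now fix $g\ge 2$, and let $s(n,g)$ be the same maximum taken over the algebras of global dimension at most $g$. Corollary~\ref{cor:gldim} says that
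\begin{equation}\label{eq:twosided}
n+1-\Big\lceil\frac{n-1}{g}\Big\rceil\ \le\ s(n,g)\ \le\ n+2-\Big\lceil\frac{n-1}{g}\Big\rceil
\tag{$\ast\ast$}
\end{equation}
for $n\ge3$. So $s(n,g)$ grows like $(1-1/g)\,n$. For $g\ge n-1$ the lower value is the correct one. For $g<n-1$ we do not decide between the two.

The upper bounds are proved in Section~\ref{sec:upper}. There we follow the projective dimensions of the simple modules from one shift of $\mathcal H$ to the next. They increase at each shift containing only one indecomposable projective, and a lemma of Happel and Ringel limits how far they can drop at the other shifts.

The lower bounds come from a single family of examples. In Section~\ref{sec:tilting} we subdivide one arrow of the Kronecker quiver with three arrows and write down tilting complexes over the resulting wild quiver. In Section~\ref{sec:families} we exhibit a representation which becomes a long indecomposable complex over their endomorphism algebras.

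\subsection*{Notation and conventions}
The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. Categories and equivalences are $k$-linear. Algebras are basic and finite dimensional, and modules are finite dimensional right modules.

For a vertex $v$ of $\Lambda$ we write $P_v$ for the indecomposable projective module and $\Sigma_v$ for its top. The \textbf{$v$-component} of a module $M$ is $\Hom(P_v,M)$. Thus a map $P_u\to P_v$ sends the $v$-component to the $u$-component.

A complex of projectives is \textbf{minimal} if its differentials are radical maps. If its outermost non-zero terms are in degrees $a\le b$, then its \textbf{length} is $b-a$. By definition, $\sgld\Lambda$ is the supremum of the lengths of the indecomposable bounded minimal complexes of projectives.

\section{Upper bounds}\label{sec:upper}

In this section $\Lambda$ is piecewise hereditary with $n$ simple modules, and we identify $\Db(\Lambda)$ with $\Db(\mathcal H)$. Our bounds are non-decreasing in $n$, so we may and do assume that $\Lambda$ is connected. The quiver of $\Lambda$ has no oriented cycles \cite[Theorem~1.1]{HRS}.

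Every indecomposable object of $\Db(\mathcal H)$ lies in some $\mathcal H[i]$, and a non-zero map from an object of $\mathcal H[i]$ to an object of $\mathcal H[j]$ can exist only if $j-i\in\{0,1\}$.

\subsection*{Two elementary estimates}
We first look at the positions of the simple modules.

\begin{lemma}\label{lem:n}
We have $\sgld\Lambda\le n$.
\end{lemma}

\begin{proof}
Let $\Sigma_v\in\mathcal H[e_v]$. If $\Ext^1_\Lambda(\Sigma_v,\Sigma_w)\ne0$, then $e_v-e_w\in\{0,1\}$. The quiver is connected, so any two of the numbers $e_v$ differ by at most $n-1$.

Let $X$ be an indecomposable minimal complex, shifted so that it lies in $\mathcal H$. If $X^j\neq0$, then $\Hom(X,\Sigma_v[-j])\ne0$ for some $v$, and hence $j\in\{e_v-1,e_v\}$. So $X$ has length at most $n$.
\end{proof}

Next we look at the projectives. Write $P_v=T_v[d_v]$ with $T_v\in\mathcal H$, and call $d_v$ the \textbf{level} of $v$. Since $\Lambda$ is connected, we may assume after a shift that the levels which occur are $0,1,\dots,\ell$. The following estimate is known (see \cite{ALM}), and we recall its short proof.

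\begin{lemma}\label{lem:spread}
We have $\sgld\Lambda\le\ell+2$.
\end{lemma}

\begin{proof}
Let $X\in\mathcal H$ be an indecomposable minimal complex with outermost terms in degrees $a\le b$. By minimality, neither the inclusion $X^b[-b]\to X$ nor the projection $X\to X^a[-a]$ is null-homotopic. The first map gives $b-d_v\le1$ for some $v$, and the second gives $d_w-a\le 1$ for some $w$. So $b\le\ell+1$ and $a\ge-1$.
\end{proof}

\subsection*{Bounded global dimension}
We now assume $\gld\Lambda\le g$, where $g\ge2$, and bound $\ell$.

Let $n_i$ be the number of vertices of level $i$, and put $\delta(v)=\pd\Sigma_v$. For distinct vertices we write $u\to v$ if $\Hom(P_u,P_v)\ne0$. In that case $d_v-d_u\in\{0,1\}$. A vertex $v$ is an \textbf{entry} if $u\to v$ for some $u$ of level $d_v-1$. By connectedness each level $i\ge1$ contains an entry, and we set
\[
h_i=\max\{\delta(v)\mid v\text{ is an entry of level }i\}.
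\]
Note that $1\le h_i\le g$.

\begin{lemma}\label{lem:summand}
Let $J$ be a set of vertices of level $i$, such that there are no non-zero maps in either direction between the projectives at $J$ and the other projectives of level $i$. Assume that $j\to u$ for some $j\in J$ and some $u$ of level $i+1$.

Then there is an entry $t$ of level $i+1$ such that the sum $N$ of the components of $P_t$ at $J$ is a non-zero direct summand of $\rad P_t$. In particular $\delta(t)\ge\pd N+1$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices $u$ of level $i+1$ with $j\to u$ for some $j\in J$. As there are no oriented cycles, we can choose $t\in F$ such that no $u\in F$ satisfies $u\to t$.

The module $P_t$ is supported in levels $i$ and $i+1$, so $N$ is a submodule by the assumption on $J$. Let $u\notin J$ be in the support of $\rad P_t$. Then no $j\in J$ satisfies $j\to u$. This holds by assumption if $u$ has level $i$, and by the choice of $t$ if $u$ has level $i+1$. Hence the components of $\rad P_t$ outside $J$ also form a submodule.
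\end{proof}

We also need the lemma of Happel and Ringel \cite[Lemma~4.1]{HR}, whose proof applies in any $\Hom$-finite hereditary abelian category: if $Y$ and $Z$ are indecomposable and $\Ext^1(Z,Y)=0$, then every non-zero map $Y\to Z$ is a monomorphism or an epimorphism.

\begin{lemma}\label{lem:step}
Let $1\le i<\ell$.
\begin{enumerate}
\item If $n_i=1$, then $h_{i+1}\ge h_i+1$.
\item If $n_i=2$, then $h_{i+1}\ge2$ or $h_i\le g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:summand} with $J$ the whole of level $i$, and let $t$ and $N$ be as there. Let $v$ be an entry of level $i$.

(1) Here $N$ is a sum of copies of $\Sigma_v$, so $h_{i+1}\ge\delta(t)\ge\delta(v)+1=h_i+1$.

(2) Let $w$ be the other vertex of level $i$, and suppose that $h_{i+1}=1$. Then $N$ is projective and supported in level $i$. Since $P_v$ has a non-zero component in level $i-1$, the module $N$ is a sum of copies of $P_w$, and $P_w$ is supported in level $i$. So $w$ is not an entry, and $h_i=\delta(v)$.

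If $v\to w$, then $\rad P_w$ is a non-zero sum of copies of $\Sigma_v$. This gives $h_i+1=\delta(w)\le g$, as required. It remains to show that $\Hom(P_v,P_w)=0$ is impossible. In that case the $v$-component of $N$ vanishes, so
\begin{equation}\label{eq:out}
\Ext^1(T_v,T_t)=0\ne\Ext^1(T_w,T_t).
\end{equation}
As $v$ is an entry and $w$ is not, there is also a vertex $u$ of level $i-1$ with
\begin{equation}\label{eq:in}
\Ext^1(T_u,T_w)=0\ne\Ext^1(T_u,T_v).
\end{equation}

Suppose first that there is a non-zero map $f\colon T_w\to T_v$. We have $\Ext^1(T_v,T_w)=\Hom(P_v,P_w[1])=0$, so $f$ is a monomorphism or an epimorphism. Recall that $\Ext^1$ is right exact in both variables on $\mathcal H$. If $f$ is a monomorphism, then $\Ext^1(T_v,T_t)\to\Ext^1(T_w,T_t)$ is onto, against \eqref{eq:out}. If $f$ is an epimorphism, then $\Ext^1(T_u,T_w)\to\Ext^1(T_u,T_v)$ is onto, against \eqref{eq:in}.

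Suppose finally that there are no non-zero maps between $P_v$ and $P_w$. Then $v\to u'$ for some $u'$ of level $i+1$, since otherwise $v$ and the vertices of level less than $i$ would be disconnected from the rest. Lemma~\ref{lem:summand} with $J=\{v\}$ now gives $h_{i+1}\ge\delta(v)+1\ge2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\Lambda$ be piecewise hereditary with $n$ simple modules and $\gld\Lambda\le g$, where $g\ge2$. Then
\[
\sgld\Lambda\le n+2-\Big\lceil\frac{n-1}{g}\Big\rceil .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:spread} it suffices to show that $\ell\le n-(n-1)/g$, and we may assume $\ell\ge1$. For $1\le i<\ell$ we have
\[
h_{i+1}-h_i\ge 1-(g-1)(n_i-1).
\]
Indeed, for $n_i\le2$ this follows from Lemma~\ref{lem:step}. For $n_i\ge3$ the left hand side is at least $1-g$, and $g\le2(g-1)$.

Since $\sum_{i=0}^\ell(n_i-1)=n-1-\ell$, adding these inequalities gives
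\[
g-1\ge h_\ell-h_1\ge \ell-1-(g-1)(n-1-\ell).
\]
This rearranges to $g\ell\le gn-(n-1)$.
\end{proof}

\section{Tilting complexes over subdivided Kronecker quivers}\label{sec:tilting}

\subsection*{Subdividing an arrow}
Let $\mathcal K$ be the category of representations $W=(W_0,W_1)$ of the quiver with three arrows $x,y,z\colon0\to1$. For $r\ge1$, let $\mathcal H_r$ be the category of representations of the quiver
\[
\begin{tikzcd}[column sep=3em]
0 \ar[r,"z_1"'] \ar[rrrr,bend left=18,"y"] \ar[rrrr,bend left=36,"x"] & 1 \ar[r,"z_2"'] & \cdots \ar[r,"z_r"'] & r \ar[r,"z_{r+1}"'] & r+1 .
\end{tikzcd}
\]
We write $S_i$ for its simple objects. For $1\le p\le q\le r+1$, let $[p,q]$ be the uniserial representation with top $S_p$ and socle $S_q$.

For representations of any quiver, $\Hom(Y,Z)$ and $\Ext^1(Y,Z)$ are the kernel and the cokernel of the standard map
\[
\bigoplus_i\Hom_k(Y_i,Z_i)\longrightarrow\bigoplus_{\alpha\colon i\to j}\Hom_k(Y_i,Z_j).
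\]
For $Y\in\mathcal H_r$ and $1\le i\le r$ this gives
\begin{equation}\label{eq:simple}
\begin{aligned}
\Hom(Y,S_i)&=D\Cok Y(z_i), & \Ext^1(Y,S_i)&=D\Ker Y(z_i),\\
\Hom(S_i,Y)&=\Ker Y(z_{i+1}), & \Ext^1(S_i,Y)&=\Cok Y(z_{i+1}).
\end{aligned}
\end{equation}
For intervals inside $\{1,\dots,r\}$ it gives the usual formulas of type $\mathbb A$:
\begin{equation}\label{eq:intervals}
\begin{aligned}
\Hom([p,q],[p',q'])\ne0&\iff p'\le p\le q'\le q,\\
\Ext^1([p,q],[p',q'])\ne0&\iff p<p'\le q+1\le q',
\end{aligned}
\end{equation}
and these spaces have dimension at most one.

Define $\pi\colon\mathcal H_r\to\mathcal K$ by $\pi Y=(Y_0,Y_{r+1})$, where $z$ acts as $z_{r+1}\cdots z_1$. Define $\iota\colon\mathcal K\to\mathcal H_r$ by $(\iota W)_0=W_0$ and $(\iota W)_i=W_1$ for $i\ge1$, where $z_1$ acts as $z$ and the other $z_i$ act as identities. Both functors keep the actions of $x$ and $y$.

A morphism $Y\to\iota W$ is the same thing as a morphism $\pi Y\to W$, because its components at $1,\dots,r$ are forced by the one at $r+1$. So $(\pi,\iota)$ is an adjoint pair of exact functors, and
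\begin{equation}\label{eq:adjoint}
\Ext^j(Y,\iota W)\cong\Ext^j(\pi Y,W)\quad\text{for all }j\ge0.
\end{equation}
As $\pi\iota$ is the identity, $\iota$ preserves $\Hom$ and $\Ext^1$.

\subsection*{Two preinjective representations}
We use standard facts about hereditary algebras, for which see \cite[Chapter~VIII]{ARS}. The last four indecomposable preinjectives $I_0,I_1,I_2,I_3$ of $\mathcal K$ have dimension vectors
\[
(1,0),\quad(3,1),\quad(8,3),\quad(21,8).
\]
Here $I_1$ is the injective at the sink. The sum $I_3\oplus I_2$ is a tilting module, with $\dim\Hom(I_3,I_2)=3$ and $\Hom(I_2,I_3)=0$. The Euler form takes the value
\[
\langle I_1,I_3\rangle=3\cdot21+1\cdot8-3\cdot3\cdot8=-1,
\]
so
\begin{equation}\label{eq:ext13}
\Ext^1(I_1,I_3)\ne0.
\end{equation}
We put $U=\iota I_3$ and $V=\iota I_2$.

\begin{lemma}\label{lem:UV}
Let $Y\in\{U,V\}$ and $1\le p\le q\le r$.
\begin{enumerate}
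\item The spaces $\Hom([p,q],Y)$, $\Ext^1([p,q],Y)$ and $\Hom(Y,[p,q])$ vanish.
\item If $p\ge2$, then $\Ext^1(Y,[p,q])=0$.
\item The projection $[1,q]\to S_1$ induces an isomorphism on $\Ext^1(Y,-)$. The space $\Ext^1(Y,S_1)$ has dimension $13$ for $Y=U$ and $5$ for $Y=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $z$ acts surjectively on every preinjective $W\in\mathcal K$. Let $R=(k^2,k)$, with $x$ and $y$ the two projections and $z=0$. A non-zero linear form on $\Cok W(z)$ would define a non-zero map $W\to R$. But $R$ is indecomposable with $\langle R,R\rangle=-1$, so it is regular, and no such map exists.

Hence $Y(z_1)$ is onto, while $Y(z_i)$ is bijective for $i\ge2$. By \eqref{eq:simple} we get $\Hom(Y,S_i)=0$ for $1\le i\le r$ and $\Ext^1(Y,S_i)=0$ for $2\le i\le r$. The dimension of $\Ext^1(Y,S_1)$ is $21-8$ or $8-3$, respectively. All the claims with $Y$ in the first variable follow by filtering the intervals. The other two follow from \eqref{eq:adjoint}, as $\pi[p,q]=0$.
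\end{proof}

\subsection*{The tilting complexes}
The basic complex is
\[
U\oplus V\oplus S_1[1]\oplus S_2[2]\oplus\dots\oplus S_r[r].
\]
To keep the global dimension small, we replace its last few summands by nested intervals.

\begin{construction}\label{con:T}
Let $n\ge3$ and $g\ge2$. Put
\[
r=n-2,\qquad b=\Big\lceil\frac{n-1}{g}\Big\rceil-1,\qquad m=r-b.
\]
From $gb+1\le n-1\le g(b+1)$ we get
\begin{equation}\label{eq:m}
(g-1)b\le m\le(g-1)(b+1).
\end{equation}
Moreover $m\ge1$: this follows from \eqref{eq:m} if $b\ge1$, and otherwise $m=r$.

Let $p_j=(g-1)j$ for $0\le j\le b$, and let $L_j=[p_j,\,r+1-j]$ for $1\le j\le b$. These intervals are strictly nested at both ends. They start at vertices $\le m$, and their end points are $r,r-1,\dots,m+1$. We define
\[
T=U\oplus V\oplus\bigoplus_{i=1}^mS_i[i]\oplus\bigoplus_{j=1}^bL_j[p_j]\ \in\Db(\mathcal H_r)
\]
and $\Lambda(n,g)=\End(T)$.
\end{construction}

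\begin{proposition}\label{prop:tilting}
The complex $T$ is tilting. In particular, $\Lambda(n,g)$ is a piecewise hereditary algebra with $n$ simple modules.
\end{proposition}

\begin{proof}
Each of the $2+m+b=n$ representations $U,V,S_i,L_j$ has endomorphism ring $k$ and no self-extensions. By \eqref{eq:intervals}, \eqref{eq:adjoint} and Lemma~\ref{lem:UV}, the non-zero $\Hom$ and $\Ext^1$ spaces between two different ones are exactly the following, where $Y\in\{U,V\}$.
\begin{equation}\label{eq:list}
\begin{array}{ll}
\Hom(U,V), & \Hom(L_j,S_{p_j}),\\[2pt]
\Ext^1(Y,S_1), & \Ext^1(Y,L_j)\ \text{ if }p_j=1,\\[2pt]
\Ext^1(S_{i-1},S_i)\ \text{ for }2\le i\le m,\qquad & \Ext^1(S_{p_j-1},L_j)\ \text{ if }p_j\ge2.
\end{array}
\end{equation}
In the first row the two objects carry the same shift in $T$. In the other rows the second object is shifted once more than the first. Hence $\Hom(T,T[i])=0$ for $i\ne0$.

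The thick subcategory generated by $T$ contains $S_1,\dots,S_m$. Using $L_b,\dots,L_1$ in this order, we see that it contains $S_{m+1},\dots,S_r$. Since $I_3\oplus I_2$ is tilting, it also contains $\iota W$ for every $W\in\mathcal K$. Taking $W$ simple gives $S_0$ and $[1,r+1]$, and hence $S_{r+1}$. So $T$ generates $\Db(\mathcal H_r)$.

By Rickard's theorem \cite{Rickard} there is a triangle equivalence $\Db(\mathcal H_r)\simeq\Db(\Lambda(n,g))$ which sends $T$ to $\Lambda(n,g)$.
\end{proof}

\begin{proposition}\label{prop:gldim}
We have $\gld\Lambda(n,g)\le g$.
\end{proposition}

\begin{proof}
We label the vertices of $\Lambda(n,g)$ by $U,V,S_i,L_j$, and again write $\delta$ for the projective dimension of the corresponding simple module. The components of the projectives are listed in \eqref{eq:list}. Clearly $\delta(U)=0$ and $\delta(V)=1$.

For $1\le j\le b$, the projection $L_j\to S_{p_j}$ induces an isomorphism from $P_{L_j}$ to $\rad P_{S_{p_j}}$. This is clear on the component at $L_j$. If $p_j=1$, then the remaining components are covered by Lemma~\ref{lem:UV}(3). If $p_j\ge2$, then the only remaining component is
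\[
\Ext^1(S_{p_j-1},L_j)\longrightarrow\Ext^1(S_{p_j-1},S_{p_j}),
\]
a surjection between one-dimensional spaces. So $\delta(S_{p_j})=1$.

For $1\le i\le m$, let $E_i=L_j$ if $i=p_j$ with $1\le j\le b$, and let $E_i=S_i$ otherwise. These are the vertices not yet treated. The radical of $P_{E_1}$ is supported at $U$ and $V$. It is thus a module over the hereditary algebra $\End(U\oplus V)$, whose indecomposable projectives are $P_U$ and $P_V$. So $\delta(E_1)\le2$. For $i\ge2$, the radical of $P_{E_i}$ is the simple module at $S_{i-1}$, so $\delta(E_i)=\delta(S_{i-1})+1$.

By induction on $i$ we obtain $\delta(E_i)\le i-p_j+1$, where $j\in\{0,\dots,b\}$ is maximal with $p_j<i$. Finally $i-p_j\le g-1$. For $j<b$ this holds by the definition of $p_{j+1}$, and for $j=b$ it holds by \eqref{eq:m}.
\end{proof}

\section{Families of long indecomposable complexes}\label{sec:families}

We keep the notation of Construction~\ref{con:T}. The summands of $T$ occupy the levels $0,\dots,m$, so Lemma~\ref{lem:spread} allows complexes of length at most $m+2$. To reach this length we need one indecomposable representation which has extensions with both ends of $T$.

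\begin{construction}\label{con:X}
Define $X\in\mathcal H_r$ by
\[
X_i=\begin{cases}
\langle e_x,e_y,e_z,e\rangle & \text{if }i=0,\\
X_0/\langle e_y-e\rangle & \text{if }1\le i\le m,\\
\langle w,w'\rangle & \text{if }m<i\le r+1,
\end{cases}
\]
where $e_x,e_y,e_z,e$ and $w,w'$ are bases. The arrow $z_1$ acts as the projection, and $z_i$ acts as the identity for $i\ne1,m+1$. The three remaining arrows act as follows.
\[
\begin{array}{c|cccc}
 & e_x & e_y & e_z & e\\ \hline
x & w & 0 & 0 & w'\\
y & 0 & w & 0 & 0\\
z_{m+1} & 0 & 0 & w & 0
\end{array}
\]
\end{construction}

\begin{lemma}\label{lem:X}
We have $\End(X)=k$, and both $\Ext^1(X,U)$ and $\Ext^1(S_m,X)$ are non-zero.
\end{lemma}

\begin{proof}
We have $\pi X=I_1\oplus B$, where $I_1$ is spanned by $e_x,e_y,e_z,w$ and $B$ is spanned by $e,w'$. So $\Ext^1(X,U)\ne0$ by \eqref{eq:adjoint} and \eqref{eq:ext13}. The image of $z_{m+1}$ does not contain $w'$, so $\Ext^1(S_m,X)\ne0$ by \eqref{eq:simple}.

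An endomorphism $f$ of $X$ is determined by $\pi f$, and it preserves the line $\Ker X(z_1)=\langle e_y-e\rangle$. Both $I_1$ and $B$ have endomorphism ring $k$, and $\Hom(I_1,B)=0$. The space $\Hom(B,I_1)$ is spanned by the map $e\mapsto e_x$, $w'\mapsto w$. So $\pi f$ is given by three scalars: it acts on $I_1$ by $\lambda$, and it sends $e$ to $\mu e+\nu e_x$. Then
\[
f(e_y-e)=\lambda e_y-\mu e-\nu e_x ,
\]
which is a multiple of $e_y-e$ only if $\lambda=\mu$ and $\nu=0$. Thus $f$ is a scalar.
\end{proof}

\begin{proposition}\label{prop:lower}
For all $n\ge3$ and $g\ge2$ we have
\[
\sgld\Lambda(n,g)=n+1-\Big\lceil\frac{n-1}{g}\Big\rceil .
\]
\end{proposition}

\begin{proof}
The right hand side equals $m+2$, which is an upper bound by Lemma~\ref{lem:spread}. Write $\Lambda=\Lambda(n,g)$, and let $C$ be the minimal complex of projectives corresponding to $X$ under the equivalence of Proposition~\ref{prop:tilting}. By Lemma~\ref{lem:X} it is indecomposable. Since $U$ and $S_m[m]$ are summands of $T$, the same lemma gives
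\[
\Hom(C,\Lambda[1])\ne0\quad\text{and}\quad\Hom(\Lambda,C[m+1])\ne0 .
\]
So $C^{-1}\ne0$ and $C^{m+1}\ne0$, and $C$ has length at least $m+2$.
\end{proof}

We can now answer the question from the Introduction.

\begin{corollary}\label{cor:main}
For every $n\ge3$, the largest strong global dimension of a piecewise hereditary algebra with $n$ simple modules is exactly $n$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:n} gives the upper bound. By Propositions~\ref{prop:tilting} and~\ref{prop:lower}, the algebra $\Lambda(n,n-1)$ attains it.
\end{proof}

\begin{remark}
The restriction $n\ge3$ is necessary. An algebra with $n\le2$ vertices and no oriented cycles is hereditary, and then the maximum is $n-1$.
\end{remark}

\begin{corollary}\label{cor:gldim}
The inequalities \eqref{eq:twosided} hold for all $n\ge3$ and $g\ge2$. In particular
\[
\lim_{n\to\infty}\frac{s(n,g)}{n}=1-\frac1g .
\]
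\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. The lower bound is given by $\Lambda(n,g)$, in view of Propositions~\ref{prop:tilting}, \ref{prop:gldim} and~\ref{prop:lower}.
\end{proof}

\begin{example}\label{ex:three}
Let $n=3$ and $g=2$, so that $T=U\oplus V\oplus S_1[1]$. The algebra $\Lambda(3,2)$ has dimension $3+3+5+13=24$. Applying $\Ext^1(\iota(-),S_1)$ to the almost split sequence $0\to I_3\to I_2^3\to I_1\to0$ shows that the composition map
\[
\Ext^1(V,S_1)\otimes_k\Hom(U,V)\longrightarrow\Ext^1(U,S_1)
\]
is onto. Its kernel has dimension $15-13=2$. So $\Lambda(3,2)$ is given by the quiver \eqref{eq:intro} with two quadratic relations, the arrows being drawn as maps between projectives. It has three simple modules, global dimension $2$ and strong global dimension $3$.
\end{example}

\begin{thebibliography}{9}

\bibitem{ALM}
E.~R. Alvares, P.~Le Meur and E.~N. Marcos, \emph{The strong global dimension of piecewise hereditary algebras}, J. Algebra \textbf{481} (2017), 36--67.

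\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics, vol.~36, Cambridge University Press, 1995.

\bibitem{HRS}
D.~Happel, I.~Reiten and S.~O. Smal{\o}, \emph{Piecewise hereditary algebras}, Arch. Math. (Basel) \textbf{66} (1996), 182--186.

\bibitem{HR}
D.~Happel and C.~M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{HZ08}
D.~Happel and D.~Zacharia, \emph{A homological characterization of piecewise hereditary algebras}, Math. Z. \textbf{260} (2008), 177--185.

\bibitem{HZ10}
D.~Happel and D.~Zacharia, \emph{Homological properties of piecewise hereditary algebras}, J. Algebra \textbf{323} (2010), 1139--1154.

\bibitem{KSYZ}
O.~Kerner, A.~Skowro\'nski, K.~Yamagata and D.~Zacharia, \emph{Finiteness of the strong global dimension of radical square zero algebras}, Cent. Eur. J. Math. \textbf{2} (2004), 103--111.

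\bibitem{Rickard}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{Skowronski}
A.~Skowro\'nski, \emph{On algebras with finite strong global dimension}, Bull. Polish Acad. Sci. Math. \textbf{35} (1987), 539--547.

\end{thebibliography}
\end{document}
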